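# Semipositive Ricci curvature and two-point bend-and-break

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Campana–Demailly–Peternell structure theorem for compact Kähler manifolds with hermitian semipositive anticanonical bundle. The main point is that the de Rham factors which are not Ricci flat are rationally connected. We construct a chain of rational curves through two given points directly, by letting marked points collide in pairs on a curve along which the tangent bundle is ample. The proof does not use the pseudoeffectivity criterion for uniruledness, the Graber–Harris–Starr theorem, the rational quotient, or singular metrics.

**Keywords.** Kähler manifold, Ricci curvature, rational connectedness, bend-and-break, Bochner formula, de Rham decomposition, Albanese map

**MSC classification 2020.** 14M22, 32J27, 53C55

## 1. Main results

The purpose of this paper is to simplify the passage from semipositive Ricci curvature to rational curves, on which the structure theorem of [CDP15] rests.

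All manifolds are connected. A *chain* from $x$ to $y$ in a projective variety $X$ is a finite sequence of morphisms $v_0,\dots,v_r:\mathbb P^1\to X$, possibly constant, such that
$$v_0(0)=x,\qquad v_{j-1}(\infty)=v_j(0)\quad(1\le j\le r),\qquad v_r(\infty)=y.$$
Its degree with respect to an ample line bundle $H$ is $\sum\deg v_j^*H$. As in [CDP15], a manifold is *rationally connected* when there is a chain between any two of its points. By Yau's theorem [Yau78], any closed real $(1,1)$-form representing $2\pi c_1(X)$ on a compact Kähler manifold is the Ricci form of a metric in any prescribed Kähler class. Hence, if $K_X^{-1}$ has a smooth metric of semipositive curvature, every Kähler class contains a metric with $\operatorname{Ricci}\ge0$.

We begin with the criterion that produces the chains. For a vector bundle $E$ on a curve, $\mathbb P(E)$ denotes the bundle of rank one quotients, $\xi$ the class of $\mathcal O(1)$, and $\phi$ the class of a fiber. If $E$ is ample, then $\xi-\delta\phi$ is ample for all small rational $\delta>0$.

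**1.1. Criterion for rational connectedness.** *Let $X$ be a complex projective manifold, and let $f:C\to X$ be a morphism from a smooth projective curve such that $E=f^*T_X$ is ample. Then $X$ is rationally connected. More precisely, let $H$ be ample on $X$, and let $\delta>0$ be a rational number such that $\xi-\delta\phi$ is ample on $\mathbb P(E)$. Then any two points of $X$ are joined by a chain of degree at most $2\deg f^*H/\delta$.*

**1.2. Remark.** The first assertion is known. It is a special case of a theorem of Bogomolov and McQuillan on foliations [BM16], which also comes with degree bounds. The simplified proof of Kebekus, Solá Conde and Toma [KST07] passes through the rational quotient and the theorem of Graber, Harris and Starr; see also [Gou16].

Section 2 gives a direct proof. It uses Mori's reduction to positive characteristic [Mor79], the device of Miyaoka and Mori [MM86] of sharing the degree among many marked points, and the vanishing argument of [KST07, §2], which we reproduce. The closest relatives of our degeneration are due to Jovinelly, Lehmann and Riedl. They break off many rational trees, each carrying two marked points, in [JLR25, Lemma 2.1], and they use very free curves of arbitrary genus to prove rational chain connectedness in positive characteristic in [JLR26]. We claim no priority for the degeneration itself. The point here is to force *every* tree through the same two points of $X$. One tree then has degree bounded independently of the characteristic, which yields a chain over $\mathbb C$ without any quotient construction.

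The main result is [CDP15, Theorem 1.4]. A *Calabi–Yau manifold* is here a simply connected projective manifold $Y$ with trivial canonical bundle and no nonzero holomorphic $p$-forms for $0<p<\dim Y$. A *holomorphic symplectic manifold* is a compact Kähler manifold with an everywhere nondegenerate holomorphic $2$-form.

**1.3. Structure theorem** (Campana–Demailly–Peternell). *Let $X$ be a compact Kähler manifold whose anticanonical bundle is hermitian semipositive, and fix any Kähler metric on $X$ with $\operatorname{Ricci}\ge0$.*

(a) *The universal cover is, holomorphically and isometrically, a product*
$$\widetilde X\simeq\mathbb C^q\times\prod Y_j\times\prod S_k\times\prod Z_\ell .$$
*The factors other than $\mathbb C^q$ are compact, simply connected and Kähler, with irreducible holonomy. Each $Y_j$ is Calabi–Yau, with holonomy $\mathrm{SU}(\dim Y_j)$. Each $S_k$ is holomorphic symplectic, with holonomy $\mathrm{Sp}(\frac12\dim S_k)$. Each $Z_\ell$ is rationally connected with $K_{Z_\ell}^{-1}$ semipositive, and either has holonomy $\mathrm U(\dim Z_\ell)$ or is hermitian symmetric of compact type.*

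(b) *Some finite étale Galois cover $\widehat X\to X$ has the following properties. Its Albanese torus has dimension $q$. Its Albanese map is a holomorphically and isometrically locally trivial bundle with fiber $\prod Y_j\times\prod S_k\times\prod Z_\ell$. Moreover, $\widehat X$ is a fiber bundle over $\prod Y_j\times\prod S_k\times\operatorname{Alb}(\widehat X)$ with fiber $\prod Z_\ell$.*

(c) *One has $\pi_1(\widehat X)\simeq\mathbb Z^{2q}$. Thus $\pi_1(X)$ is almost abelian, and fits in an exact sequence $0\to\mathbb Z^{2q}\to\pi_1(X)\to\Gamma\to1$ with $\Gamma$ finite.*

The link between curvature and Criterion 1.1 is the following consequence of the classical Bochner formula (cf. [KW70]). On a compact Kähler manifold $(Z,\omega)$ of dimension $n$, we write $\deg_\omega L=\int_Zc_1(L)\wedge\omega^{n-1}$.

**1.4. Vanishing principle.** *Let $(Z,\omega)$ be a compact simply connected Kähler manifold with $\operatorname{Ricci}(\omega)\ge0$. The conditions below are equivalent.*

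(a) *No irreducible de Rham factor of $(Z,\omega)$ is Ricci flat.*

(b) *$H^0(Z,\Omega_Z^p\otimes L)=0$ for all $p\ge1$ and all line bundles $L$ with $\deg_\omega L\le0$.*

(c) *$H^0(Z,\Omega^p_Z)=0$ for all $p\ge1$.*

Condition (c) does not involve the metric, so Yau's theorem lets us move $\omega$ into an ample class. Condition (b) then makes $T_Z$ ample on a general complete intersection curve of high degree.

**1.5. Remark.** In [CDP15], the rational connectedness of the $Z_\ell$ is deduced from five ingredients:

1. the rational quotient [Cam92], [KMM92];
2. the Graber–Harris–Starr theorem [GHS03];
3. the uniruledness criterion of [BDPP13], which combines the duality theorem for the pseudoeffective cone with the bend-and-break theorem of [MM86];
4. a Bochner formula with singular plurisubharmonic weights;
5. the classifications of holonomy groups and of hermitian symmetric spaces.

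Later curvature criteria such as [HW20], [ZZ25] and [ZZ26] still depend on 1–3, or on the Kähler version of 3. The argument closest in outline to ours is that of Cao [Cao13, Proposition 1.3], who proves that the slopes of the tangent bundle are positive and then invokes [BM16].

We use none of 1–5, nor [BM16], to prove rational connectedness. They are replaced by Section 2 and by two textbook theorems on vector bundles, stated in Section 3. Reduction to positive characteristic, which enters the original proof through 3, is carried out here in full. The theorems of Yau, Kodaira, de Rham, Cheeger–Gromoll and Bieberbach are common to both proofs. Berger's list serves only to identify the holonomy groups named in 1.3 (a).

## 2. Proof of the criterion by colliding points

We need the basic properties of schemes of morphisms [Kol96, I.1 and II.1]. For a smooth projective curve $C$ and a smooth projective variety $X$, the morphisms $C\to X$ of bounded degree form a quasi-projective scheme, also in families over a noetherian base. Over an algebraically closed field, its tangent space at $u$ is $H^0(C,u^*T_X)$, and it is smooth at $u$ if $H^1(C,u^*T_X)=0$.

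**2.1. Lemma.** *Let $X$ be a smooth projective variety over an algebraically closed field, and $H$ an ample line bundle. Let $u:C\to X$ be a morphism from a smooth projective curve, and $b\ge1$ an integer. Assume that*
$$H^1(C,u^*T_X(-D))=0$$
*for some divisor $D$ consisting of $2b$ distinct points. Then any two points $x,y\in X$ are joined by a chain of degree at most $\deg u^*H/b$.*

*Proof.* We may assume $x\ne y$. The hypothesis implies that $H^1(C,u^*T_X)=0$ and that the restriction map $H^0(C,u^*T_X)\to (u^*T_X)|_D$ is onto. Let $M$ be a smooth irreducible quasi-projective neighborhood of $u$ in the scheme of morphisms, and consider
$$\Phi:M\times C^{2b}\to(C\times X)^{2b},\qquad (v,t_1,\dots,t_{2b})\mapsto\big(t_j,v(t_j)\big)_{1\le j\le 2b}.$$
Its differential is onto at the point given by $u$ and $D$, so $\Phi$ is dominant. Choose distinct points $c_1,\dots,c_b\in C$. The point
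$$z=\big((c_1,x),(c_1,y),\ \dots,\ (c_b,x),(c_b,y)\big)$$
lies in the closure of the image of $\Phi$. Hence there are a smooth pointed curve $(B,0)$ and a morphism
$$B\smallsetminus\{0\}\to M\times C^{2b},\qquad s\mapsto\big(v_s,t_1(s),\dots,t_{2b}(s)\big),$$
whose composition with $\Phi$ extends to $B$ with value $z$ at $0$. (In a projective closure of the graph of $\Phi$, take an irreducible curve which meets the graph and contains a point above $z$. Then normalize it and shrink it.)

The rational map $B\times C\dashrightarrow X$ given by $(s,t)\mapsto v_s(t)$ is a morphism for $s\neq0$. Blowing up points above $s=0$ finitely many times, we obtain a smooth surface $\beta:\Sigma\to B\times C$ on which it becomes a morphism $e:\Sigma\to X$. Put
$$R_i=\beta^{-1}(0,c_i),\qquad 1\le i\le b.$$

Since $\beta$ is proper, each section $s\mapsto(s,t_j(s))$ of $B\times C\to B$ lifts to a section $\sigma_j:B\to\Sigma$. By the choice of $z$, the points $\sigma_{2i-1}(0)$ and $\sigma_{2i}(0)$ both lie in $R_i$, and $e$ sends them to $x$ and $y$. In particular $R_i$ is not a point, so it is a connected union of smooth rational curves. A shortest path of components between these two points gives a chain from $x$ to $y$ of degree at most $e^*H\cdot R_i$, where $R_i$ has its reduced structure.

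The $R_i$ are disjoint and lie in the fiber $\Sigma_0$ of $\Sigma\to B$. The bundle $e^*H$ has nonnegative degree on each component of $\Sigma_0$, and it has the same degree on all fibers. Therefore
$$\sum_{i=1}^b e^*H\cdot R_i\ \le\ e^*H\cdot\Sigma_0\ =\ \deg u^*H ,$$
and one of the $b$ chains has degree at most $\deg u^*H/b$. ∎

*Proof of Criterion 1.1.* Fix $x,y\in X$. Let $g$ be the genus of $C$, and put $d=\deg f^*H$ and $N=\lfloor 2d/\delta\rfloor$. Choose a finitely generated subring $A\subset\mathbb C$ over which $X,H,C,f,x,y$ and a point of $C$ are defined. After inverting an element of $A$, the models of $X$ and $C$ are smooth and projective with geometrically connected fibers, and both $H$ and $\xi-\delta\phi$ are relatively ample.

We first work on the geometric fiber above a closed point of $\operatorname{Spec}A$, keeping the same notation. The curve $C$ is now defined over a finite field, so the iterates of Frobenius give endomorphisms $F:C\to C$ of arbitrarily large degree $m$. For large $m$ set
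$$u=f\circ F,\qquad b=\lfloor m\delta/2\rfloor-g\ \ge 1,$$
and let $D$ consist of $2b$ distinct points.

We claim that $H^1(C,u^*T_X(-D))=0$. Otherwise, Serre duality gives a nonzero map $F^*E\to K_C(D)$. Its image is a line bundle $L$ with
$$\deg L\le 2g-2+2b<m\delta .$$
The quotient $F^*E\to L$ defines a lifting $\sigma:C\to\mathbb P(E)$ of $F$ with $\sigma^*\mathcal O(1)=L$. As $\sigma$ is not constant,
$$0<\deg\sigma^*(\xi-\delta\phi)=\deg L-m\delta ,$$
a contradiction.

By Lemma 2.1, there is a chain from $x$ to $y$ of degree at most $md/b$. This ratio tends to $2d/\delta<N+1$ as $m\to\infty$. Degrees are integers, so there is a chain of degree at most $N$. It contains at most $N$ nonconstant maps, and after deleting or inserting constant maps it has the form $(v_0,\dots,v_N)$.

The chains $(v_0,\dots,v_N)$ from $x$ to $y$ of degree at most $N$ are parametrized by a scheme of finite type over $A$. We have shown that its image in $\operatorname{Spec}A$ contains all closed points. These are dense, and the image is constructible by Chevalley's theorem, so it contains the generic point. Such a chain therefore exists over $\mathbb C$. ∎

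## 3. Bochner formula and ampleness on a curve

We use de Rham's theorem in its Kähler form [KN69, IX.8]. A complete simply connected Kähler manifold is holomorphically isometric to a product of some $\mathbb C^q$ and of nonflat Kähler manifolds with irreducible holonomy. The corresponding subbundles of the tangent bundle are unique up to order. If the manifold is compact, then $q=0$.

*Proof of 1.4.* The implication (b) ⇒ (c) is the case $L=\mathcal O_Z$.

(c) ⇒ (a). The canonical bundle of a Ricci flat factor is flat, hence trivial, because the factor is simply connected. A trivializing section pulls back to a nonzero holomorphic form of positive degree on $Z$.

(a) ⇒ (b). Write $\Delta=\operatorname{Tr}_\omega i\partial\overline\partial$. Multiplying a smooth metric on $L$ by $e^{-\psi}$ adds $\Delta\psi$ to $\operatorname{Tr}_\omega i\Theta_L$. Every smooth function of mean zero has the form $\Delta\psi$, so we can make this trace a constant $c$. Since $\deg_\omega L\le0$, we have $c\le0$.

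Let $s\in H^0(Z,\Omega^p_Z\otimes L)$. At a given point, take a unitary basis $(e_i)$ of eigenvectors of the Ricci operator, with eigenvalues $\rho_i\ge0$, and write $s=\sum_{|I|=p}e_I^*\otimes s_I$. For a Kähler metric, $\operatorname{Tr}_\omega i\Theta_{T_Z}$ is the Ricci operator. The Bochner formula thus reads
$$\Delta|s|^2=|\nabla s|^2+\sum_{|I|=p}\Big(\sum_{i\in I}\rho_i-c\Big)|s_I|^2 .\tag{3.1}$$
The left side has integral zero and all terms on the right are nonnegative. Hence $s$ is parallel, and $s_I=0$ whenever $I$ contains an index $i$ with $\rho_i>0$. It follows that
$$V=\{v\in T_Z:\ \iota_vs=0\}$$
is a parallel subbundle containing every Ricci eigenvector with positive eigenvalue.

By (a), each irreducible factor has such an eigenvector tangent to it at some point. The intersection of $V$ with the tangent bundle of that factor is then parallel and nonzero. By irreducibility it is the whole tangent bundle of the factor. Thus $V=T_Z$, and $s=0$ because $p\ge1$. ∎

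The two theorems on vector bundles that we need are the following. Semistability means slope semistability.

* *Restriction theorem* (Mehta–Ramanathan, in Flenner's form [Fle84]; see [HL10, Theorem 7.1.1]). Let $H$ be very ample on a complex projective manifold of dimension $n\ge2$. For all large $m$, a given $H$-semistable torsion-free sheaf remains semistable on the intersection of $n-1$ general members of $|mH|$.
* *Hartshorne's theorem* [Har71, Theorem 2.4]. On a smooth complex projective curve, a vector bundle is ample if all its nonzero quotient bundles have positive degree. In particular, a semistable bundle of positive degree is ample.

**3.2. Corollary.** *Let $(Z,\omega)$ be as in 1.4, of dimension $n\geq1$, and assume that it satisfies 1.4 (a). Then $Z$ is projective and rationally connected.*

*Proof.* By 1.4 (c) we have $H^0(Z,\Omega_Z^2)=0$, so $Z$ is projective by Kodaira's theorem [Kod54]. Let $H$ be very ample. Yau's theorem gives a Kähler metric $\omega'\in c_1(H)$ with the same Ricci form as $\omega$. Since 1.4 (c) holds, so does 1.4 (b) for $\omega'$.

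Consider the Harder–Narasimhan filtration of $T_Z$ with respect to $H$. Its graded pieces are torsion-free and semistable, and the one of smallest slope is a quotient $Q$ of $T_Z$, of rank $p\ge1$. The induced map $\Lambda^pT_Z\to\det Q$ is a nonzero section of $\Omega_Z^p\otimes\det Q$. By 1.4 (b), $Q$ has positive degree. All graded pieces therefore have positive degree.

If $n=1$, put $C=Z$. Otherwise let $C$ be the intersection of $n-1$ general members of $|mH|$, with $m$ large. This smooth connected curve avoids the set of codimension at least two where some graded piece fails to be locally free. By the restriction theorem, $T_Z|_C$ is a successive extension of semistable bundles of positive degree. These are ample by Hartshorne's theorem, hence so is $T_Z|_C$. Criterion 1.1 applies. ∎

## 4. Proof of the structure theorem

This part follows the classical scheme of [Bea83], [DPS96] and [CDP15]. In (b), we choose the cover so that both fibrations can be read off from the group action. This avoids the relative rational quotient and the further appeal to the Beauville–Bogomolov theorem made in [CDP15].

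*Proof of 1.3 (a).* Let $\widetilde X\simeq\mathbb C^q\times\prod X_i$ be the de Rham decomposition, and put $n_i=\dim X_i$. By Cheeger and Gromoll [CG71], the universal cover of a compact manifold with $\operatorname{Ricci}\ge0$ is isometric to the product of a Euclidean space and a compact manifold. Hence the $X_i$ are compact. They are simply connected and have $\operatorname{Ricci}\ge0$, so each $K_{X_i}^{-1}$ is semipositive. Call $Z_\ell$ those which are not Ricci flat. They are rationally connected by Corollary 3.2.

It remains to name the holonomy groups. By Berger's theorem ([Ber55]; see [Bes87, Chapter 10]), either $X_i$ is hermitian symmetric, or its holonomy is $\mathrm U(n_i)$, $\mathrm{SU}(n_i)$ with $n_i\ge3$, or $\mathrm{Sp}(n_i/2)$. Here $\mathrm{SU}(2)$ is counted as $\mathrm{Sp}(1)$. A symmetric $X_i$ is of compact type, and so has positive Ricci curvature. Also, $X_i$ is Ricci flat exactly when its holonomy lies in $\mathrm{SU}(n_i)$. This gives the assertion on the $Z_\ell$, and leaves two cases for the Ricci flat factors.

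If the holonomy is $\mathrm{Sp}(n_i/2)$, the invariant complex symplectic form defines a parallel, hence holomorphic, nondegenerate $2$-form. These factors are the $S_k$.

If the holonomy is $\mathrm{SU}(n_i)$ with $n_i\geq 3$, the canonical bundle is trivial. Holomorphic forms are parallel by (3.1) with $L$ trivial, and $\mathrm{SU}(n_i)$ fixes no nonzero $(p,0)$-form for $0<p<n_i$. So there are no holomorphic forms in these degrees, and $X_i$ is projective by Kodaira's theorem. These factors are the $Y_j$.

*Proof of 1.3 (b).* Put $Y=\prod Y_j\times\prod S_k$, $Z=\prod Z_\ell$ and $G=\pi_1(X)$. By uniqueness of the de Rham decomposition, a deck transformation preserves the Euclidean subbundle and permutes the irreducible ones, sending Ricci flat factors to Ricci flat factors. It therefore acts on $\mathbb C^q\times Y\times Z$ as a triple $\gamma=(\gamma_0,\gamma_Y,\gamma_Z)$ of holomorphic isometries.

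The isometry group of $Y$ is a compact Lie group. By Bochner's theorem, Killing fields on a compact Ricci flat manifold are parallel [Bes87, Theorem 1.84]. They vanish on $Y$, which has no Euclidean factor, so this group is finite.

As $Y\times Z$ is compact, the action of $G$ on $\mathbb C^q$ is proper and cocompact. In particular its kernel is finite. By Bieberbach's theorem, the translations in a discrete cocompact group of Euclidean motions form a lattice of full rank and of finite index. Consequently
$$G_1=\{\gamma\in G:\ \gamma_0\text{ is a translation and }\gamma_Y=\mathrm{id}\}$$
is a normal subgroup of finite index in $G$, and $\gamma\mapsto\gamma_0$ maps it onto a lattice $\Lambda\subset\mathbb C^q$ of rank $2q$.

The kernel $K$ of $G_1\to\Lambda$ is finite and acts freely on $Z$. By 1.4 and Hodge symmetry, $\chi(Z,\mathcal O_Z)=1$. As in [Kob61], the Riemann–Roch theorem gives
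$$1=\chi(Z,\mathcal O_Z)=|K|\,\chi(Z/K,\mathcal O_{Z/K}).$$
Thus $K$ is trivial and $G_1\simeq\Lambda$.

Set $\widehat X=\widetilde X/G_1$ and $T=\mathbb C^q/\Lambda$. The projections of $\widetilde X$ descend to maps
$$\widehat X\longrightarrow T\times Y\longrightarrow T .$$
Above a small ball $U\subset T$, these are holomorphically and isometrically the projections $U\times Y\times Z\to U\times Y\to U$. The composite $\widehat X\to T$ induces the isomorphism $G_1\simeq\Lambda$ on fundamental groups. The resulting map of tori $\operatorname{Alb}(\widehat X)\to T$ is then bijective on $H_1(\,\cdot\,,\mathbb Z)$, hence an isomorphism. This proves all assertions of (b).

*Proof of 1.3 (c).* We have $\pi_1(\widehat X)=G_1\simeq\mathbb Z^{2q}$, and we take $\Gamma=G/G_1$. ∎

## 5. Further remarks

**5.1. Remark.** The constant $2$ in Criterion 1.1 cannot be lowered in any dimension. Take $X=(\mathbb P^1)^n$, $H=\mathcal O(1,\dots,1)$, and the diagonal map $f:\mathbb P^1\to X$. Every rational $\delta$ with $0<\delta<2$ is admissible, so the bound tends to $n$. A chain between two points that differ in all coordinates has degree at least $n$.

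**5.2. Remark.** For a Fano manifold, every Kähler class contains a metric with all $\rho_i>0$, and (3.1) gives 1.4 (b) and (c) at once. The proof of Corollary 3.2 then recovers the theorem of Campana and of Kollár–Miyaoka–Mori that Fano manifolds are rationally connected, again without the rational quotient.

**5.3. Remark.** The two tools of the original proof, namely the criterion by pseudoeffective subsheaves [CDP15, 1.1] and the generalized holonomy principle [CDP15, 1.5], apply beyond semipositive Ricci curvature. They are neither used nor reproved here.
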